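\documentclass[10pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pf}{\noindent{\bf Proof}. }
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Dynamical Morse inequalities for stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Put a copy of a closed manifold $M$ at each site of the lattice $\Gamma=\Z^d$, and let neighbouring sites interact through one and the same function $f$ on $M\times M$. The energy of a configuration $x\in X=M^\Gamma$ is the formal sum
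$$
F(x)=\sum_{\gamma\sim\gamma'} f(x_\gamma,x_{\gamma'}).
\eqno{(*)}
$$
Each partial derivative of $F$ has finitely many terms, and their common zeros, the stationary states, form a compact shift-invariant set $S\subset X$. Bertelson and Gromov \cite{BG} asked how the topology of $M$ controls the entropy of $(S,\Gamma)$ when $f$ is generic. They attached to $f$ a homological entropy $b^\ell(c)$, depending on an energy per site $c$ and a cohomological degree per site $\ell$, and used it to bound from below the number of critical points of $F$ in large cubes. This count has been studied further in \cite{FT,AFMT,LS}. It does not by itself bound the entropy of $S$, because the critical points in a cube may cluster at distances which shrink as the cube grows.\\

We prove that, for a generic real-analytic $f$ and in every dimension $d$, all of the homological entropy is realized by stationary states. Each pair $(\ell,c)$ with $b^\ell(c)>-\infty$ is the Morse coindex per site and the energy per site of an invariant measure $\mu$ on $S$ with $h_\mu\geq b^\ell(c)$. In particular
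$$
h_{\rm top}(S,\Gamma)\;\geq\;\log\sum_j\dim H^j(M).
$$
This bound is attained on an open set of potentials when $M$ has a perfect Morse function, and it can fail for degenerate $f$. The crystal is exactly translation invariant, and the perturbations implicit in the word ``generic'' keep the form $(*)$, with $f$ symmetric. The precise statements are in Section~\ref{hom}.\\

The proof has two independent parts. The first (Sections~\ref{MA}--\ref{measures}) is an inequality with multiplicities, valid under an explicit local condition on $f$. Its plan comes from Yomdin's proof of the entropy conjecture \cite{Y}: one shows that a small Bowen ball contains few critical points. Counting these by averaging over a perturbation is also the method of \cite{CGG}. Yomdin's local estimate, like its analytic refinement in \cite{BN}, concerns maps in a fixed dimension, whereas here one passes from a layer of the crystal to the next by a branched correspondence whose dimension tends to infinity. We replace reparametrization by a comparison of Monge--Amp\`ere masses. The second part (Sections~\ref{generic}--\ref{density}) shows that the multiplicities are generically trivial almost everywhere. Transversality alone does not give this, since a configuration may repeat its values and $f$ cannot be perturbed independently on equal bonds. We deal with repetitions through an observability inequality for the random walk on $\Z^d$.

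\section{Framework}\label{framework}

Let $M\subset\R^q$ be a closed connected real-analytic submanifold of dimension $m\geq1$, with the induced metric. Every closed connected smooth manifold of positive dimension is diffeomorphic to such an $M$. Cohomology is taken over a fixed field, $P_M(t)$ is the Poincar\'e polynomial of $M$, and $\beta=P_M(1)$. We write $|\cdot|$ for the maximum norm on $\C^q$ and on its powers. The shift on $X$ is $(T^\gamma x)_u=x_{\gamma+u}$, and $\Omega_n=\{1,\dots,n\}^d$.

A {\sl potential} is a $d$-tuple $f=(f_1,\dots,f_d)$ of real-analytic functions on $M\times M$, one for each direction of the lattice. It is {\sl isotropic} if all $f_i$ are equal to one symmetric function, as in $(*)$. Set
$$
f_o(x)=\sum_i f_i(x_0,x_{e_i}),\qquad
G_\gamma(x)=\sum_i\bigl(\nabla_1f_i(x_\gamma,x_{\gamma+e_i})+\nabla_2f_i(x_{\gamma-e_i},x_\gamma)\bigr).
$$
Thus $G_\gamma(x)\in T_{x_\gamma}M$ is the $\gamma$-component of the gradient of $F=\sum_\gamma f_o\circ T^\gamma$, and $S=\{x\,;\,G_\gamma(x)=0\text{ for all }\gamma\}$. The Riemannian Hessian of $F$ at $x$ is a bounded self-adjoint operator $H_x$ on the $\ell^2$-sum of the spaces $T_{x_\gamma}M$. Its block $H_x(\gamma,\gamma')$ vanishes unless $\gamma$ and $\gamma'$ are equal or adjacent.

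Let $\mu$ be an invariant probability measure on $S$, with entropy $h_\mu$. Its {\sl energy} is $\int f_o\,d\mu$. Its density of states is the measure $\sigma_\mu$ on $\R$, of mass $m$, such that
$$
\int p\,d\sigma_\mu=\int\tr\bigl(p(H_x)(0,0)\bigr)\,d\mu(x)
$$
for all polynomials $p$. We call $\sigma_\mu(0,\infty)$ the {\sl coindex} of $\mu$ and $\sigma_\mu(\{0\})$ its {\sl nullity}. Likewise, the coindex of a nondegenerate critical point is the number of positive eigenvalues of its Hessian. We use coindices in order to match the grading of \cite{BG}.

\begin{dfn}{\rm
For $(u,v)\in M\times M$, let $k(u,v)$ be the multiplicity at $v$ of the map $v'\mapsto\nabla_1f_1(u,v')-\nabla_1f_1(u,v)\in T_uM$, that is, the dimension of the quotient of the ring of analytic germs at $v$ by the components of this map. The potential has {\sl finite twist} if $k$ is everywhere finite.
}\end{dfn}
The function $k$ is upper semicontinuous, hence bounded if it is finite. It equals $1$ exactly where the mixed derivative $\partial_1\partial_2f_1$ is invertible. A site $\gamma$ is {\sl singular} for $x$ if $k(x_\gamma,x_{\gamma+e_1})>1$. We denote by $\Sigma(x)$ the set of singular sites and put $\Sigma=\{x\,;\,0\in\Sigma(x)\}$.

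Let $\Sym_D$ be the space of isotropic potentials given by symmetric polynomials of degree at most $D$ on $\R^q\times\R^q$.

\begin{dfn}{\rm
A set of potentials is {\sl thin} if it is closed for the $C^\infty$ topology in the space of all potentials and if, for some $D$, it meets every translate of $\Sym_D$ in a Lebesgue null set. A property is {\sl generic} if it holds outside a countable union of thin sets.
}\end{dfn}

\begin{rmk}\label{baire}{\rm
Take any Banach space of potentials which contains all the $\Sym_D$ and is continuously included in $C^\infty$. Examples are the potentials with a bounded holomorphic extension to a given small complex neighbourhood of $M\times M$, and the isotropic ones among them. In such a space a thin set is closed, nowhere dense and shy in the sense of \cite{HSY}. So a generic property holds on a set which is both residual and prevalent.
}\end{rmk}

\section{Homological entropy and stationary states}\label{hom}

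We recall the homological entropy in a form suited to Morse theory (compare \cite{LS}), and then state the results. Let $F_n:M^{\Omega_n}\to\R$ be the sum of the terms of $F$ which involve only sites of $\Omega_n$, and let $E_n=n^{-d}F_n$. Put
$$
K_n^j(t)=\ker\bigl(H^j(M^{\Omega_n})\to H^j(\{E_n>t\})\bigr),
$$
$$
b_n(\ell,c,\delta)=\sum_{|j-\ell n^d|<\delta n^d}\dim\frac{K_n^j(c+\delta)}{K_n^j(c-\delta)},\qquad
b^\ell(c)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log b_n(\ell,c,\delta)}{n^d}.
$$
We also need the function
$$
b_M(\ell)=\inf_{t>0}\log\bigl(t^{-\ell}P_M(t)\bigr),
$$
which depends only on $M$. Its maximum is $\log\beta$. With coefficients in $\Z/2$ it is positive on $(0,m)$, since $P_M(t)\geq1+t^m$.

\begin{lem}\label{morse}\hspace{1cm}
\begin{enumerate}
\item[(a)] The $\ell$-th Betti number entropy of $f_o$ defined in \cite{BG} is at most $b^\ell(c)$.
\item[(b)] A Morse function $E$ on $M^{\Omega_n}$ with $|E-E_n|<\delta$ has at least $b_n(\ell,c,\delta)$ critical points whose value is in $[c-3\delta,c+3\delta]$ and whose coindex $j$ satisfies $|j-\ell n^d|<\delta n^d$.
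\item[(c)] For every $\ell$ there is a $c$ with $b^\ell(c)\geq b_M(\ell)$.
\end{enumerate}
\end{lem}

\Pf (a) Let $f_\Omega$ be the average of $f_o$ over $\Omega=\Omega_n$. In \cite{BG} one takes the growth rate of the rank of $a\mapsto(a'\mapsto a\cup a')$, where $a$ is supported in $\{f_\Omega<c+\delta\}$ and has degree per site close to $\ell$, and $a'$ is supported in $\{f_\Omega>c-\delta\}$. All these classes are pulled back from a cube of side $n'=n+O(1)$. Restrict them to a section of the projection of $X$ onto that cube. This restriction is injective on them and on their products, and $|f_\Omega-E_{n'}|=O(1/n)$ on the section. For large $n$, the class $a$ then lies in $K_{n'}^*(c+2\delta)$, and all the $a\cup a'$ vanish if it lies in $K_{n'}^*(c-2\delta)$. So the rank is at most $b_{n'}(\ell,c,2\delta)$.

(b) Choose regular values $s\in(c-3\delta,c-2\delta)$ and $t\in(c+2\delta,c+3\delta)$ of $E$. Then
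$$
\{E\geq t\}\subset\{E_n>c+\delta\}\subset\{E_n>c-\delta\}\subset\{E\geq s\}.
$$
Hence $K_n^j(c+\delta)/K_n^j(c-\delta)$ is a subquotient of $H^j(\{E\geq s\},\{E\geq t\})$. Apply the Morse inequalities to $-E$.

(c) Cover the range of all the $E_n$ by finitely many consecutive intervals $[c'-\delta,c'+\delta]$. The corresponding numbers $b_n(\ell,c',\delta)$ add up to $\sum_{|j-\ell n^d|<\delta n^d}\dim H^j(M^{\Omega_n})$. By the K\"unneth formula and Cram\'er's theorem this sum has growth rate at least $b_M(\ell)$, and so does $b_n(\ell,c',\delta)$ for some $c'=c_\delta$. Take for $c$ a limit point of $c_\delta$ as $\delta\to0$.
\cqfd

\begin{thm}\label{main}{\rm (Dynamical Morse inequalities)}
Let $f$ be a generic potential. For every $(\ell,c)$ with $b^\ell(c)>-\infty$, there is an invariant probability measure $\mu$ on $S$ of energy $c$, nullity $0$ and coindex $\ell$ such that
$$h_\mu\geq b^\ell(c).$$
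In particular, whenever $b_M(\ell)>-\infty$, some invariant measure on $S$ has coindex $\ell$ and entropy at least $b_M(\ell)$. Moreover
$$h_{\rm top}(S,\Gamma)\geq\log\beta.$$
\end{thm}

This will follow from the next two results. In the first, $k$ plays the part of the Milnor number in the Morse inequalities for degenerate functions.

\begin{thm}\label{mult}
Let $f$ be any potential of finite twist. For every $(\ell,c)$ with $b^\ell(c)>-\infty$, there is an invariant probability measure $\mu$ on $S$ of energy $c$ such that $\sigma_\mu(0,\infty)\leq\ell\leq\sigma_\mu[0,\infty)$ and
$$
h_\mu+\int\log k(x_0,x_{e_1})\,d\mu(x)\;\geq\; b^\ell(c).
$$
\end{thm}

\begin{thm}\label{gen}
A generic potential has finite twist, and $\mu(\Sigma)=0$ for every invariant probability measure $\mu$ on $S$.
\end{thm}

\section{Comparison of Monge--Amp\`ere masses}\label{MA}

The following lemma is a form of the Chern--Levine--Nirenberg inequality, proved by the usual gluing argument (see \cite[Ch.~III]{D}). What matters for us is that the constant is an $N$-th power of a number independent of $N$ and $V$. We write $dd^c=i\partial\bar\partial$, and psh stands for plurisubharmonic. Integrals over an analytic set are taken over its regular part. We use Lelong's theorem that Stokes' formula holds for them.

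\begin{lem}\label{CLN}
Let $V$ be an analytic subset of pure dimension $N$ of a complex manifold, and let $\Phi,u_1,\dots,u_N$ be smooth psh functions near $V$. Suppose that $\Phi$ maps $V$ properly into $[0,\frac12)$ and that $0\leq u_i\leq B$ on $V$, where $B>0$. Then
$$
\int_{V\cap\{\Phi<1/4\}}dd^cu_1\wedge\dots\wedge dd^cu_N\;\leq\;(16B)^N\int_V(dd^c\Phi)^N.
$$
\end{lem}

\Pf Let $v_i$ be a regularized maximum of $u_i$ and $16B(\Phi-\frac5{16})$, equal to the true maximum where the two differ by at least $B$. It is smooth and psh. It equals $u_i$ on $\{\Phi<\frac14\}$ and $16B(\Phi-\frac5{16})$ on $\{\Phi>\frac7{16}\}$. Since $V\cap\{\Phi\leq\frac7{16}\}$ is compact, Stokes' formula shows that the nonnegative forms $\bigwedge dd^cv_i$ and $(16B)^N(dd^c\Phi)^N$ have the same integral over $V\cap\{\Phi<\frac{15}{32}\}$.
\cqfd

\section{Critical points near a configuration}\label{local}

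In this section and the next, $f$ has finite twist. To obtain Morse functions we add to $F_n$ an auxiliary field which disappears as $n\to\infty$:
$$
F_n^\xi(x)=F_n(x)+\sum_{\gamma\in\Omega_n}\langle\xi_\gamma,x_\gamma\rangle .
$$
The $\xi_\gamma$ are independent and uniformly distributed in the Euclidean ball of radius $1/n$ in $\R^q$. By Sard's theorem $F_n^\xi$ is almost surely a Morse function. For a function $\psi$ on $M\times M$, let $\psi_n(x)$ be the sum of the $\psi(x_\gamma,x_{\gamma+e_1})$ over all $\gamma$ with $\gamma,\gamma+e_1\in\Omega_n$.

\begin{prop}\label{ball}
Let $\psi>\log k$ be continuous and let $\eta>0$. There is an $r>0$ such that, for all large $n$ and all $\bar x\in M^{\Omega_n}$, the expected number of critical points $x$ of $F_n^\xi$ with $|x-\bar x|<r$ is at most $\exp\bigl(\eta n^d+\psi_n(\bar x)\bigr)$.
\end{prop}

\subsection{Passing from one layer to the next}

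Let $M_\C\subset\C^q$ be a small complexification of $M$. The gradients of the $f_i$ and the orthogonal projections $\Pi_u:\R^q\to T_uM$ extend holomorphically to it. For $u\in M$ put $B(u,\rho)=\{z\in M_\C\,;\,|z-u|<\rho\}$. Fix $\rho_*<1$ so small that the union of the $B(u,\rho_*)$ is relatively compact in $M_\C$, and that $\Pi_z:T_uM\otimes\C\to T_zM_\C$ has a uniformly bounded inverse for $z\in B(u,\rho_*)$. Consider the map
$$
\Psi:M_\C\times M_\C\to TM_\C,\qquad\Psi(u,v)=\bigl(u,\nabla_1f_1(u,v)\bigr).
$$

\begin{lem}\label{cover}
For every $\rho\leq\rho_*$ there is a $\rho'\in(0,\rho)$ with the following property. Each $(u,v)\in M\times M$ has an open neighbourhood $U$ such that
\begin{enumerate}
\item[-] $B(u,\rho')\times B(v,\rho')\subset U\subset B(u,\rho)\times B(v,\rho)$,
\item[-] $\Psi$ maps $U$ properly onto an open set $W$, with at most $e^{\psi(u,v)}$ points in each fibre,
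\item[-] $W$ contains all points of $TM_\C$ at distance less than $\rho'$ from $\Psi(u,v)$.
\end{enumerate}
\end{lem}

\Pf The germ of $\Psi$ at a real point $b$ has multiplicity $k(b)$. So $b$ has arbitrarily small neighbourhoods on which $\Psi$ is a $k(b)$-sheeted branched covering of an open set. Since $k(b)<e^{\psi(b)}$, one such neighbourhood and one $\rho'$ serve for all real points near $b$. Conclude by compactness.
\cqfd

The {\sl layer} $t$ of $\Omega_n$ is the set of sites whose first coordinate is $t$. The coordinates in one layer range over a manifold of dimension
$$N=mn^{d-1}.$$
At a site $\gamma$ of a layer $t<n$, the critical point equation of $F_n^\xi$ reads
\begin{equation}\label{bulk}
\Psi(z_\gamma,z_{\gamma+e_1})=\bigl(z_\gamma,p_\gamma(z)\bigr),
\end{equation}
where $p_\gamma$ is holomorphic and depends only on $\xi_\gamma$ and on the layers $t-1$ and $t$ of $z$. Conditions on the absent layer $0$ are to be ignored.

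Fix $\bar x$ and the fields in the layers $t<n$. We may assume that the equations (\ref{bulk}) have a real solution within $r$ of $\bar x$, as otherwise there is nothing to count. If the layers $t-1$ and $t$ of $z$ are within $\rho\leq\rho_*$ of $\bar x$, we then have
\begin{equation}\label{lip}
\bigl|p_\gamma(z)-\nabla_1f_1(\bar x_\gamma,\bar x_{\gamma+e_1})\bigr|\leq C_0(\rho+r),
\end{equation}
where $C_0\geq1$ depends only on $M$ and $f$. Choose an integer $L$ with $m\log32<\eta L/2$, and define
$$
\rho_L=\rho_*,\qquad\rho_{i-1}=\frac{\rho_i'}{3C_0}\quad(1\leq i\leq L),\qquad r=(\rho_0/4)^4 .
$$
These numbers do not depend on $n$, $\bar x$ or $\xi$.

Let $1\leq i\leq L$. Let $V$ be a locally closed analytic set of pure dimension $N$, consisting of complex configurations on the first $t<n$ layers whose last two layers are within $\rho_{i-1}$ of $\bar x$. For $\gamma$ in layer $t$, take $U_\gamma$ and $W_\gamma$ from Lemma~\ref{cover}, applied with $\rho=\rho_i$ at $(\bar x_\gamma,\bar x_{\gamma+e_1})$. The {\sl $i$-th extension} of $V$ is the set $V'$ of configurations on $t+1$ layers which restrict to a point of $V$ and satisfy (\ref{bulk}) and $(z_\gamma,z_{\gamma+e_1})\in U_\gamma$ for all $\gamma$ in layer $t$.

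By (\ref{lip}), the maps $(z_\gamma,p_\gamma)$ send $V$ into $\prod W_\gamma$, and $V'\to V$ is the pullback of $\prod U_\gamma\to\prod W_\gamma$. This gives the following facts.
\begin{enumerate}
\item[-] The map $V'\to V$ is proper, and each fibre has at most $\exp\sum_\gamma\psi(\bar x_\gamma,\bar x_{\gamma+e_1})$ points, the sum being over layer $t$.
\item[-] The set $V'$ has pure dimension $N$. Indeed, we added $N$ variables and $N$ equations, and the fibres are finite.
\item[-] The last two layers of a point of $V'$ are within $\rho_i$ of $\bar x$.
\item[-] $V'$ contains every solution of (\ref{bulk}) in layer $t$ which lies over $V$ and is within $r$ of $\bar x$.
\end{enumerate}
We can therefore make $L$ extensions in a row, going from the radius $\rho_0$ to the radius $\rho_*$. After that we must cut the set back to the radius $\rho_0$, and the next step measures the cost of doing so.

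\subsection{Growth of the mass}

Put $t_j=\min(1+jL,n)$ for $0\leq j\leq J=\lceil(n-1)/L\rceil$. Block $0$ is the first layer, and block $j\geq1$ consists of the layers $t_{j-1}<t\leq t_j$. Let $w_j$ be the part of $z-\bar x$ in block $j$. With $p=2qn^d$, its $\ell^p$-norm satisfies $|w_j|\leq\|w_j\|_p\leq2|w_j|$. Fix a smooth convex nondecreasing function $\chi$ with $\chi(s)=0$ for $s\leq0$ and $\chi(s)=s-\frac14$ for $s\geq\frac12$, and set
$$
\phi_j(z)=\chi\left(\frac{\log(\|w_j\|_p/2r)}{\log(1/r)}\right).
$$
This function is smooth and psh. The choice of $r$ gives
\begin{equation}\label{phi}
\phi_j=0\ \text{ if }|w_j|\leq r,\qquad
\phi_j\geq\tfrac12\ \text{ if }|w_j|\geq\rho_0/2,\qquad
\phi_j\leq1\ \text{ if }|w_j|\leq1 .
\end{equation}
Define
$$\Phi_0=\phi_0,\qquad\Phi_j=2\Phi_{j-1}+\phi_j.$$
Let $V_0$ be the product of the $B(\bar x_\gamma,\rho_*)$ over the first layer. Once $V_j$ is defined, put $V_j^\circ=V_j\cap\{\Phi_j<\frac12\}$. By (\ref{phi}), all layers of a point of $V_j^\circ$ are within $\rho_0$ of $\bar x$. For $j<J$ we can thus define $V_{j+1}$ by applying to $V_j^\circ$ the extensions $i=1,\dots,t_{j+1}-t_j$.

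The projection $V_j\to V_{j-1}^\circ$ is proper, and its fibres have at most $D_j$ points, where $\prod_jD_j=e^{\psi_n(\bar x)}$. The map $\Phi_j:V_j^\circ\to[0,\frac12)$ is proper. For $j=0$ this follows from (\ref{phi}), and for $j\geq1$ it follows by induction, since $\Phi_j\geq2\Phi_{j-1}$. Finally, $V_J^\circ$ contains all complex solutions of (\ref{bulk}) within $r$ of $\bar x$, and $\Phi_J$ vanishes on them.

\begin{lem}\label{mass}
The masses $\mathfrak m_j=\int_{V_j^\circ}(dd^c\Phi_j)^N$ satisfy
$$
\log\mathfrak m_J\leq\tfrac12\eta n^d+\psi_n(\bar x)+O(n^{d-1}\log n),
$$
uniformly in $\bar x$ and $\xi$.
\end{lem}

\Pf On $V_j$ we have $0\leq\Phi_j\leq2$, and $V_j^\circ\subset\{\Phi_{j-1}<\frac14\}$. Apply Lemma~\ref{CLN} on $V_j$ with $\Phi=\Phi_{j-1}$ and all $u_i$ equal to $\Phi_j$, and then change variables:
$$
\mathfrak m_j\leq32^N\int_{V_j}(dd^c\Phi_{j-1})^N\leq32^ND_j\,\mathfrak m_{j-1}.
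$$
Here $NJ\log32\leq\frac12\eta n^d+O(n^{d-1})$ by the choice of $L$. Differentiating $\phi_0$, which vanishes for $\|w_0\|_p\leq2r$, gives $dd^c\phi_0\leq C(r)\,n^d\,dd^c\|w_0\|_2^2$. Since $V_0$ is a product of $n^{d-1}$ sets of bounded volume, $\mathfrak m_0\leq(Cn^d)^NN!=\exp O(n^{d-1}\log n)$.
\cqfd

\subsection{The last layer}

\noindent{\bf Proof of Proposition~\ref{ball}}.
For $\gamma$ in layer $n$, split $\xi_\gamma$ into its components tangent and normal to $M$ at $\bar x_\gamma$. Fix the normal components, and let $\tau\in\R^N$ list the tangent ones in orthonormal bases. By the choice of $\rho_*$, the critical point equations in layer $n$ can be written
$$g(z)=\tau,$$
where $g=(g_1,\dots,g_N)$ is holomorphic on $\prod B(\bar x_\gamma,\rho_*)$ and $|g|\leq C$.

Let $\nu(\tau)$ be the number of nondegenerate real critical points within $r$ of $\bar x$. For $w\in\C^N$, let $\nu'(w)$ be the number of regular points $z$ of $V_J^\circ$ with $\Phi_J(z)<\frac14$ and $g(z)=w$. At a nondegenerate critical point, the system formed by (\ref{bulk}) and $g(z)=\tau$ has an invertible Jacobian. The implicit function theorem therefore gives $\liminf_{w\to\tau}\nu'(w)\geq\nu(\tau)$.

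For $0<\eps<1$, the functions $u_i=\bigl((\mathrm{Im}\,g_i)^2+\eps^2\bigr)^{1/2}$ are smooth, psh and at most $C+1$. With the probability density $\kappa(y)=\frac12(1+y^2)^{-3/2}$, the area formula reads
$$
\int_{V_J^\circ\cap\{\Phi_J<1/4\}}\bigwedge_idd^cu_i=\int_{\R^N}\!\int_{\R^N}\nu'(\tau+\sqrt{-1}\,\eps y)\prod_i\kappa(y_i)\,dy\,d\tau .
$$
Apply Lemma~\ref{CLN} to the left side and Fatou's lemma, as $\eps\to0$, to the right side. We obtain
$$
\int_{\R^N}\nu(\tau)\,d\tau\leq(16C+16)^N\,\mathfrak m_J .
$$
The joint density of the fields in layer $n$ is $\exp O(n^{d-1}\log n)$. Integrating over the normal components, and then over the fields in the other layers, we conclude by Lemma~\ref{mass}.
\cqfd

\section{From critical points to invariant measures}\label{measures}

We turn the critical points supplied by Lemma~\ref{morse} into a measure on $S$, following Misiurewicz's proof of the variational principle \cite{Mi}.\\

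\noindent{\bf Proof of Theorem~\ref{mult}}.
Choose a sequence of integers $n\to\infty$ and numbers $\delta_n\to0$ such that $n\delta_n\to\infty$ and $n^{-d}\log b_n(\ell,c,\delta_n)\to b^\ell(c)$. For large $n$ we have $|n^{-d}F_n^\xi-E_n|<\delta_n$. Call a critical point of $F_n^\xi$ {\sl admissible} if its value divided by $n^d$ is within $3\delta_n$ of $c$ and its coindex divided by $n^d$ is within $\delta_n$ of $\ell$. Let $Z_n$ be the expected number of admissible points. By Lemma~\ref{morse}(b) and Proposition~\ref{ball},
$$b_n(\ell,c,\delta_n)\leq Z_n<\infty.$$
Define a probability measure $\lambda_n$ on $M^{\Omega_n}$ by letting $Z_n\lambda_n(A)$ be the expected number of admissible points in $A$. Regard it as a measure on $X$ by extending configurations by a constant. After passing to a subsequence, the measures
$$\mu_n=n^{-d}\sum_{\gamma\in\Omega_n}T^\gamma_*\lambda_n$$
converge to an invariant measure $\mu$. Since $\int|G_0|\,d\mu_n=O(1/n)$, it is carried by $S$. Its energy is $c$.

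Let $\sigma_n$ be $n^{-d}$ times the counting measure of the eigenvalues of the Hessian of $F_n^\xi$, averaged over the admissible points with the same weights. This Hessian differs from the compression of $H_x$ to $\Omega_n$ by a term of norm $O(1/n)$ and a bounded term supported on $O(n^{d-1})$ sites. So the moments of $\sigma_n$ converge to those of $\sigma_\mu$, and $\sigma_n\to\sigma_\mu$ weakly. As $\sigma_n(0,\infty)=\sigma_n[0,\infty)\to\ell$, we get $\sigma_\mu(0,\infty)\leq\ell\leq\sigma_\mu[0,\infty)$.

Now take $\psi$, $\eta$ and $r$ as in Proposition~\ref{ball}; note that $\mu$ does not depend on them. Let $\mathcal Q$ be a finite Borel partition of $M$ into sets of diameter less than $r$, whose boundaries are null for the law of $x_0$ under $\mu$. The cell of $\mathcal Q^{\Omega_n}$ containing $x$ has $\lambda_n$-measure at most $Z_n^{-1}\exp(\eta n^d+\psi_n(x))$. Hence its Shannon entropy satisfies
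$$
H_{\lambda_n}(\mathcal Q^{\Omega_n})\geq\log Z_n-\eta n^d-\int\psi_n\,d\lambda_n .
$$
Fix $s$. Tile $\Z^d$ by cubes of side $s$ in the $s^d$ possible positions. Subadditivity and concavity of Shannon entropy give
$$
n^{-d}H_{\lambda_n}(\mathcal Q^{\Omega_n})\leq s^{-d}H_{\mu_n}(\mathcal Q^{\Omega_s})+O(s/n).
$$
Letting $n$ and then $s$ tend to infinity, we find
$$
h_\mu\geq b^\ell(c)-\eta-\int\psi(x_0,x_{e_1})\,d\mu .
$$
It remains to let $\eta\to0$ and to let $\psi$ decrease to the upper semicontinuous function $\log k$.
\cqfd

The nullity is controlled by the singular sites. The argument is that of Delyon and Souillard \cite{DS}.

\begin{lem}\label{null}
Every invariant probability measure $\mu$ on $S$ satisfies $\sigma_\mu(\{0\})\leq m\,\mu(\Sigma)$.
\end{lem}

\Pf Let $v\in\ker H_x$. If $\gamma\notin\Sigma(x)$, the equation $(H_xv)_\gamma=0$ determines $v_{\gamma+e_1}$ from the values of $v$ at $\gamma$ and at its other neighbours. So the restrictions to $\Omega_n$ of such $v$ form a space of dimension at most $m\,\#(\Sigma(x)\cap\Omega_n)+O(n^{d-1})$. This bounds the trace of the compression to $\Omega_n$ of the orthogonal projection onto $\ker H_x$. The $\mu$-average of that trace is $n^d\sigma_\mu(\{0\})$.
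\cqfd

\section{Generic potentials}\label{generic}

This section collects what can be obtained by counting dimensions. We use two elementary facts.

\begin{enumerate}
\item[-] Given bounds on the order and on the number of points, there is a $D$ such that $\Sym_D$ realizes every family of jets at distinct points of $M\times M$ which is invariant under the exchange of the two factors. To see this, interpolate by a polynomial and symmetrize.
\item[-] Let $Y$ be an analytic manifold and let $Z\subset\Sym_D\times Y$ be an analytic subset. If all fibres of $Z$ over $Y$ have codimension greater than $\dim Y$, then $\dim Z<\dim\Sym_D$. The projection of $Z$ to $\Sym_D$ is then a null set.
\end{enumerate}

\begin{prop}\label{finite}
There is a number $k_m$, depending only on $m$, such that the potentials with $\sup k>k_m$ form a thin set.
\end{prop}

\Pf We recall an argument of Tougeron \cite{T}. For a germ $(\R^m,0)\to(\R^m,0)$, having multiplicity greater than $j$ is an algebraic condition on the $j$-jet. Let $W_j$ be the set of $j$-jets which satisfy it. Adding $(v_1^{j+1},\dots,v_m^{j+1})$ to a polynomial map of degree at most $j$ which vanishes at $0$ produces a germ of multiplicity at most $(j+1)^m$, by B\'ezout's theorem. So for $j'>(j+1)^m$, the set $W_{j'}$ lies over $W_j$ and contains no fibre of the projection to $j$-jets. Hence $\codim W_{j'}>\codim W_j$. Choose $j=k_m$ with $\codim W_j>m^2+2m$.

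The condition $\sup k>j$ is closed in the $C^{j+1}$ topology. Fix $f$ and a point of $M\times M$, and take local coordinates $u$, $v$ centred there. For the potential $f+g$, with $g\in\Sym_D$, the jet which defines $k$ consists of the Taylor coefficients of the monomials $u_iv^\alpha$ with $1\leq|\alpha|\leq j$. For large $D$, those with $|\alpha|\geq2$ can be prescribed freely by varying $g$, even on the diagonal. So the jet ranges over an affine subspace of codimension at most $m^2$, and the condition $k>j$ at the given point has codimension greater than $2m=\dim(M\times M)$ in $\Sym_D$.
\cqfd

The next statement says that a stationary state cannot satisfy more independent conditions than it has free values. For $A\subset\Gamma$, let $A^+$ be the union of $A$ and its neighbours, and let $x(A)\subset M$ be the set of values taken by $x$ on $A$. Record the values around a site by the vector
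$$\mathsf n_\gamma=\sum_{\gamma'\sim\gamma}\delta_{x_{\gamma'}}.$$
For finite $A$, let $Y(x,A)\subset\R^{x(A^+)}$ be the subspace spanned by
\begin{enumerate}
\item[-] the differences $\mathsf n_\gamma-\mathsf n_{\gamma'}$, where $\gamma,\gamma'\in A$ and $x_\gamma=x_{\gamma'}$,
\item[-] the vectors $\delta_{x_\gamma}$, where $\gamma\in A\cap\Sigma(x)$.
\end{enumerate}

\begin{prop}\label{count}
For a generic potential, every $x\in S$ and every finite $A\subset\Gamma$ satisfy
\begin{equation}\label{budget}
\dim Y(x,A)\leq2m\bigl(\#x(A^+)-\#x(A)\bigr).
\end{equation}
\end{prop}

\Pf The {\sl type} of $(x,A)$ consists of $A$, the subset $A\cap\Sigma(x)$, and the partition $\mathcal C$ of $A^+$ according to the values of $x$. There are countably many types; fix one. Let $\mathcal C_A$ be the set of classes which meet $A$, and let $s$ be the number of classes which meet $A\cap\Sigma(x)$. View the $\mathsf n_\gamma$ as vectors in $\R^{\mathcal C}$. For $a\in\mathcal C_A$, let $r_a$ be the rank of the $\mathsf n_\gamma$ with $\gamma\in a\cap A$. All these vectors have coordinate sum $2d$, so their differences span a space of dimension $r_a-1$. Hence
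$$
\dim Y(x,A)\leq\sum_{a\in\mathcal C_A}(r_a-1)+s .
$$
If the type violates (\ref{budget}), it follows that
\begin{equation}\label{over}
m\sum_{a\in\mathcal C_A}r_a+\frac s2>m\,\#\mathcal C .
\end{equation}

A configuration on $A^+$ with partition $\mathcal C$ is an injective map $y:\mathcal C\to M$. These maps form a manifold of dimension $m\,\#\mathcal C$. Fix $y$ and $f$, and consider the potentials $f+g$ with $g\in\Sym_D$ and $D$ large. Since $g$ is symmetric, the equation at a site $\gamma\in a\cap A$ becomes
$$
G_\gamma(y)+\sum_{b\in\mathcal C}\mathsf n_\gamma(b)\,\nabla_1g(y_a,y_b)=0,
$$
where $G_\gamma$ refers to $f$. The vectors $\nabla_1g(y_a,y_b)$, for all ordered pairs $(a,b)$, can be prescribed independently. These equations thus have codimension at least $m\sum r_a$.

Independently of those vectors and of one another, we can also prescribe the matrices $\partial_1\partial_2g(y_a,y_b)$ for one ordering of each unordered pair, subject only to being symmetric when $a=b$. The bonds $(\gamma,\gamma+e_1)$ with $\gamma\in A\cap\Sigma(x)$ give at least $s/2$ distinct unordered pairs. Each imposes a condition $\det(\partial_1\partial_2f_1+\partial_1\partial_2g)=0$. This is a nontrivial polynomial condition, also for $a=b$, as one sees on scalar matrices.

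By (\ref{over}), the total codimension exceeds $m\,\#\mathcal C$. So for almost every $g$ there is no $y$ satisfying all these conditions. Finally, for each $i$, the set of potentials for which such a $y$ exists with mutual distances at least $1/i$ is closed in the $C^2$ topology. It is therefore thin.
\cqfd

\section{Observability of the random walk}\label{observ}

Let $\sP$ be the operator of the lazy random walk on $\Z^d$,
$$
\sP\varphi(\gamma)=\frac12\varphi(\gamma)+\frac1{4d}\sum_{\gamma'\sim\gamma}\varphi(\gamma'),
$$
and let $p_s=\sP^s(0,0)$ be its return probability. We show that a bounded function whose iterates vanish for a long time on a set of positive density has small local averages. The idea of combining a frequency cutoff with a Remez inequality comes from the Logvinenko--Sereda theorem \cite{K} and the Lebeau--Robbiano method \cite{LR}. A cube of side $R$ has $R^d$ sites, and $\nabla_i$ is the forward difference in the direction $e_i$.

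\begin{lem}\label{remez}
Let $Q$ be a cube of side $R$, and let $E\subset Q$ have at least $\alpha R^d$ sites, where $0<\alpha\leq1$. Put $J=\lceil2^{-d}\alpha R\rceil$. If $w:\Z^d\to\R$ vanishes on $E$ and $|\nabla_i^Jw|\leq\eps$ for all $i$, then $|w|\leq e^{5dR}\eps$ on $Q$.
\end{lem}

\Pf Consider a line of $Q$ parallel to an axis, on which $|w|\leq\eps_0$ at $J$ sites. By Newton's formula, $w$ differs along this line from a polynomial of degree less than $J$ by at most $2^R\eps$. The Lagrange polynomials for $J$ distinct integer nodes have, on this line, absolute values adding up to at most
$$
\sum_{i=1}^J\frac{R^{J-1}}{(i-1)!\,(J-i)!}=\frac{(2R)^{J-1}}{(J-1)!}\leq e^{2R}.
$$
So $|w|\leq e^{4R}(\eps_0+\eps)$ on the whole line.

Put $E_0=E$, and let $E_i$ be the union of the lines of $Q$ in the direction $e_i$ which contain at least $2^{-i}\alpha R$ sites of $E_{i-1}$. By induction, $E_i$ has at least $2^{-i}\alpha R^d$ sites and is a union of full lines in each of the directions $e_1,\dots,e_i$. Hence $E_d=Q$. Applying the one-dimensional estimate $d$ times gives $|w|\leq d\,e^{4dR}\eps$ on $Q$.
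\cqfd

\begin{prop}\label{obs}
For every $\alpha\in(0,1]$ there are positive integers $s$ and $C$ such that the following holds for all large $R$. Let $Q$ be a cube of side $R$ and let $E\subset Q$ have at least $\alpha R^d$ sites. If $\varphi:\Z^d\to\R$ is bounded and $\sP^j\varphi$ vanishes on $E$ for $0\leq j\leq CR$, then
$$
|\sP^s\varphi|\leq\tfrac12\,p_s\,\|\varphi\|_\infty\quad\text{on }Q .
$$
\end{prop}

\Pf The symbol of $\sP$ is
$$
\lambda(\theta)=1-\frac1{4d}\sum_i\bigl|e^{\sqrt{-1}\,\theta_i}-1\bigr|^2\in[0,1].
$$
A $C^d$ function on the $d$-torus has absolutely summable Fourier coefficients. So the norm of $u(\sP)$ on $\ell^\infty$ is at most $C_d\|u\|_{C^d[0,1]}$. All operator norms below are on $\ell^\infty$.

Choose $\tau>0$ so small that $(8d\tau)^{2^{-d-1}\alpha}\leq e^{-6d}$, and then $C$ with $2\tau^2C\geq6d+1$. Let $h_0:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,1-\tau]$ and to $1$ on $[1-\tau/2,1]$. Put $h(\lambda)=\lambda^sh_0(\lambda)$. The $C^d$-norm of $\lambda^s-h$ decays exponentially in $s$, while $p_s\geq(s+1)^{-d}$ for even $s$, by the Cauchy--Schwarz inequality. So we can fix $s$ with $\|\sP^s-h(\sP)\|\leq p_s/8$.

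Let $t=CR$, and consider the Bernstein polynomial
$$
\pi_t(\lambda)=\sum_{j=0}^th(j/t)\binom tj\lambda^j(1-\lambda)^{t-j}.
$$
These polynomials converge to $h$ in $C^d[0,1]$. So for large $R$,
\begin{equation}\label{filter}
\|\sP^s-\pi_t(\sP)\|\leq p_s/4 .
\end{equation}
Moreover $0\leq\pi_t\leq1$, and $\pi_t(\lambda)\leq e^{-2\tau^2t}$ for $\lambda\leq1-2\tau$, by Hoeffding's inequality.

Take $J$ as in Lemma~\ref{remez}. The symbol of $\nabla_i^J\pi_t(\sP)$ has modulus at most $(8d\tau)^{J/2}$ where $\lambda\geq1-2\tau$, and at most $2^Je^{-2\tau^2t}$ elsewhere. Both numbers are at most $e^{-6dR}$. The convolution kernel of this operator is supported on $O(R^d)$ sites, so its norm is $O(R^de^{-6dR})$.

The function $w=\pi_t(\sP)\varphi$ vanishes on $E$. Lemma~\ref{remez} now gives $|w|\leq O(R^de^{-dR})\|\varphi\|_\infty$ on $Q$. For large $R$ this is at most $\frac14p_s\|\varphi\|_\infty$, and (\ref{filter}) completes the proof.
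\cqfd

\section{Vanishing of the density of singular sites}\label{density}

We now prove Theorem~\ref{gen}, and with it Theorem~\ref{main}. By (\ref{budget}), the random walk descends to the set of values of a stationary state, up to an error of small rank. Singular sites of positive density would make the trace of this quotient walk too small to be compatible with its return probability.\\

\noindent{\bf Proof of Theorem~\ref{gen}}.
By Propositions~\ref{finite} and~\ref{count}, we may assume that $f$ has finite twist and that (\ref{budget}) holds. By ergodic decomposition it suffices to consider an ergodic $\mu$. Suppose that $\mu(\Sigma)>0$, and put $\alpha=\frac12\,3^{-d}\mu(\Sigma)$. Let $s$ and $C$ be given by Proposition~\ref{obs}. Fix a rational $\theta>0$ such that
\begin{equation}\label{theta}
C\theta\leq1,\qquad4\cdot5^dm\,C\theta<p_s .
\end{equation}
Write $B_n=\{-n,\dots,n\}^d$, $R=\lfloor\theta n\rfloor$ and $t=CR\leq n$.

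\smallskip
\noindent{\sl Choice of the state.} By the pointwise ergodic theorem and inclusion--exclusion, there is an $x\in S$ such that the density of $\Sigma(x)$ in $nI$ tends to $\mu(\Sigma)$ for every box $I\subset\R^d$ with rational vertices. For large $n$, each cube of side $R$ in $B_n$ contains the lattice points of $nI$ for one of finitely many fixed rational cubes $I$ of side $\theta/3$. Hence each such cube contains at least $\alpha R^d$ singular sites.

\smallskip
\noindent{\sl Choice of the scale.} Put $w_n=\#x(B_n)\leq(2n+1)^d$. This polynomial bound forces $w_{4n}\leq5^dw_n$ for infinitely many $n$. Take a large such $n$. There is an $L\in[2n,4n)$ with $w_{L+1}-w_L\leq5^dw_n/2n$. By (\ref{budget}), the space $Y=Y(x,B_L)$ satisfies
\begin{equation}\label{smallY}
\dim Y\leq5^dm\,w_n/n .
\end{equation}

\smallskip
\noindent{\sl The quotient walk.} For each $a\in x(B_L)$ choose a site $\gamma_a\in B_L$ with $x_{\gamma_a}=a$, taking it in $B_n$ when $a\in x(B_n)$. Functions on $x(B_{L+1})$ will be extended by zero to $M$. Define an operator $\bar\sP$ on these functions by
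$$
\bar\sP\varphi(a)=\sP(\varphi\circ x)(\gamma_a)\quad\text{for }a\in x(B_L),
$$
and $\bar\sP\varphi(a)=0$ for the other $a$. If $\varphi$ is orthogonal to $Y$, the definition of $Y$ shows that $\sP(\varphi\circ x)=(\bar\sP\varphi)\circ x$ on $B_L$, and that $\varphi\circ x$ vanishes on $\Sigma(x)\cap B_L$.

Let $\mathcal V$ be the space of functions supported on $x(B_n)$, with the supremum norm. It has dimension $w_n$. The subspace
$$
\mathcal W=\{\varphi\in\mathcal V\,;\,\bar\sP^j\varphi\perp Y\text{ for }0\leq j\leq t\}
$$
has codimension at most $(t+1)\dim Y$. For $\varphi\in\mathcal W$ and $j\leq t$, induction on $j$ gives
$$\sP^j(\varphi\circ x)=(\bar\sP^j\varphi)\circ x\quad\text{on }B_{L+1-j}.$$
Since $L-t\geq n$, the functions $\sP^j(\varphi\circ x)$, $0\leq j\leq t$, all vanish on $\Sigma(x)\cap B_n$. Every site of $B_n$ lies in a cube of side $R$ contained in $B_n$. So Proposition~\ref{obs} yields
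\begin{equation}\label{smallW}
|\sP^s(\varphi\circ x)|\leq\tfrac12p_s\|\varphi\|_\infty\quad\text{on }B_n,\qquad\text{for all }\varphi\in\mathcal W .
\end{equation}

\smallskip
\noindent{\sl The trace.} Define $\mathsf K:\mathcal V\to\mathcal V$ by $\mathsf K\varphi(a)=\sP^s(\varphi\circ x)(\gamma_a)$ for $a\in x(B_n)$. Its norm is at most $1$. Its diagonal entry at $a$ is the probability that the walk started at $\gamma_a$ is, at time $s$, on a site with value $a$. This is at least $p_s$, so $\tr\mathsf K\geq p_sw_n$.

By (\ref{smallW}) and the Hahn--Banach theorem, applied to each coordinate, there is an operator $\mathsf K'$ on $\mathcal V$ of norm at most $p_s/2$ which agrees with $\mathsf K$ on $\mathcal W$. Then $\mathsf K-\mathsf K'$ has norm at most $2$ and rank at most $(t+1)\dim Y$. The trace of an operator is at most its rank times its norm. Using (\ref{smallY}) we get
$$
p_sw_n\leq\tr\mathsf K\leq\tfrac12p_sw_n+2(C\theta n+1)\,5^dm\,w_n/n .
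$$
Thus $p_s\leq4\cdot5^dm\,(C\theta+1/n)$, which contradicts (\ref{theta}) for large $n$.
\cqfd

\noindent{\bf Proof of Theorem~\ref{main}}.
By Theorem~\ref{gen}, a generic potential satisfies the hypothesis of Theorem~\ref{mult}, and the measure $\mu$ obtained there has $\mu(\Sigma)=0$. So the integral of $\log k$ vanishes and $h_\mu\geq b^\ell(c)$. The nullity of $\mu$ is zero by Lemma~\ref{null}, so its coindex is $\ell$. The remaining assertions follow from Lemma~\ref{morse}(c), the equality $\max b_M=\log\beta$ and the variational principle.
\cqfd

\section{Examples}

The first example shows that the bound $\log\beta$ cannot be improved. The second shows that it does not hold for all potentials.

\begin{ex}{\rm
Suppose that $M$ has an analytic Morse function $g$ with exactly $\beta$ critical points. This is so for spheres and tori, and for all closed surfaces if the field is $\Z/2$. Let $f$ be $C^2$-close to the isotropic potential $g(u)+g(v)$. Every coordinate of a stationary state is then near a critical point of $g$. The contraction principle in the supremum norm gives exactly one stationary state for each assignment of critical points to the sites. So $S$ is conjugate to the full shift on $\beta$ symbols, and $h_{\rm top}(S,\Gamma)=\log\beta$ on an open set of potentials.
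}\end{ex}

\begin{ex}{\rm
On the torus $M=\R^2/\pi\Z^2$, the function $g(a,b)=\sin a\,\sin b\,\sin(a+b)$ has exactly three critical points, namely $(0,0)$, $(\frac\pi3,\frac\pi3)$ and $(\frac{2\pi}3,\frac{2\pi}3)$. For the potential $g(u)+g(v)$, the set $S$ is the full shift on three symbols. Its entropy is $\log3$, whereas $\beta=4$.
}\end{ex}

\begin{rmk}{\rm
Theorem~\ref{mult} applies to individual potentials. It gives $h_{\rm top}(S,\Gamma)\geq\log(\beta/\max k)$ whenever the twist is finite. By Proposition~\ref{finite}, it therefore gives $h_{\rm top}(S,\Gamma)\geq\log(\beta/k_m)$ on an open dense set of potentials.
}\end{rmk}

\begin{rmk}{\rm
Analyticity is essential to the argument of Section~\ref{local}. By Remark~\ref{baire} and analytic approximation, the conclusion of Theorem~\ref{main} holds on a dense set of $C^\infty$ potentials, and on a dense set of isotropic ones. We do not prove that it holds on a residual set in the $C^\infty$ topology.
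}\end{rmk}

\end{document}
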